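\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\begin{document}
\title{Flag-wise positive curvature on homogeneous Finsler spaces: short proofs of the theorems of Xu and Deng}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Xu and S. Deng proved that certain circle bundles over compact Hermitian symmetric spaces carry non-negatively and flag-wise positively curved homogeneous Randers metrics, while most of them carry no positively curved homogeneous Finsler metric. In this paper, we give short proofs of both statements. The first reduces to the fact that a line meets a circle in at most two points. For the second, we replace the calculation with the homogeneous flag curvature formula by Noether's theorem and the Bonnet--Myers variation. This proves their root criterion in full and excludes all of these bundles except those which are locally spheres or Stiefel manifolds. As a by-product, we shorten the construction of flag-wise positively curved left invariant metrics.
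\end{abstract}

\section{Introduction}

A tangent plane of a Riemannian manifold has one sectional curvature. A tangent plane of a Finsler space has a whole circle of flag curvatures, one for each direction of the pole. The space is called positively curved when all of them are positive. M. Xu and S. Deng \cite{XD} proposed the following weaker requirement, called {\it flag-wise positive curvature} or the {\it (FP) Condition}.

\begin{condition}
Every tangent plane $\bP\subset T_xM$ contains a pole $y\neq0$ with $K^F(x,y,\bP)>0$.
\end{condition}

Their main result separates the two notions, even under non-negative curvature, on the following coset spaces. Take irreducible Hermitian symmetric spaces of compact type $N_i=G_i/K_i$, $1\leq i\leq k$, with $K_i=S^1\cdot H_i$. Take a subtorus $T^{k-1}$ of codimension one in $(S^1)^k$ which contains none of the $k$ circle factors, and put
\begin{equation}\label{bundle}
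M=G/H,\quad G=G_1\times\cdots\times G_k,\quad H=T^{k-1}\cdot(H_1\times\cdots\times H_k).
\end{equation}
This is a circle bundle over $N=N_1\times\cdots\times N_k$. The result has an existence half and a non-existence half, and our purpose is to simplify the proofs of both. The first is Theorem 1.2 of \cite{XD}. (We always refer to the arXiv version.)

\begin{theorem}\label{existence}
Each coset space (\ref{bundle}) carries a $G$-invariant Randers metric with non-negative flag curvature which satisfies the (FP) Condition.
\end{theorem}

We use the same metrics as \cite{XD}, which come from the navigation construction of Z. Hu and S. Deng \cite{HD}. Only the verification changes. It needs no case distinction, and it shows that the curvature vanishes for at most two pole directions in each plane.

The non-existence half is the difficult one. It rests on the following criterion, Theorem 1.4 of \cite{XD}.

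\begin{theorem}\label{criterion}
Let $G/H$ be a coset space such that $\fg$ has a bi-invariant inner product, and let $\fm=\fh^\perp$. Let $\ft$ be a Cartan subalgebra of $\fg$ which meets $\fh$ in a Cartan subalgebra of $\fh$. Suppose that $\fg$ has linearly independent roots $\alpha,\beta\in\ft$ such that
\begin{description}
\item{\rm (1)} $\alpha$ and $\beta$ are not roots of $\fh$;
\item{\rm (2)} $\R\alpha+\ft\cap\fm$ contains no root of $\fg$ besides $\pm\alpha$;
\item{\rm (3)} $\beta+\R\alpha+\ft\cap\fm$ contains no root of $\fg$ besides $\beta$.
\end{description}
Then no $G$-invariant Finsler metric on $G/H$ is positively curved.
\end{theorem}

In \cite{XD}, the dimension is also assumed to be odd, and $\ft\cap\fm$ in (3) is misprinted as $\ft\cap\fg$. For reversible metrics the criterion goes back to \cite{XD15}; see \cite{XZ} for more on that case, and \cite{XX} for a special class of irreversible metrics. For arbitrary metrics, the only proof we know of is that of \cite{XD}, whose greater difficulty is noted in the survey \cite{DX}. It evaluates L. Huang's curvature formula \cite{Huang} along a one-parameter family of flags. This requires the spray vector field, the Cartan tensor, the connection operator and the derivative of the latter.

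Our proof computes no curvature. We exhibit a geodesic which cannot be shortened by sliding its points along the orbits of a certain subgroup, and a parallel normal field tangent to those orbits. In positive curvature, the Bonnet--Myers variation in the direction of this field would shorten the geodesic. The resulting obstruction, Lemma \ref{key}, applies to arbitrary subgroups of $H$. This removes the case by case discussion from the application to (\ref{bundle}), and gives a stronger conclusion.

\begin{theorem}\label{nonexistence}
Suppose that a coset space (\ref{bundle}) carries a positively curved $G$-invariant Finsler metric. Then one of the following holds:
\begin{description}
\item{\rm (1)} $k=1$, and $N$ is a complex projective space or a complex quadric;
\item{\rm (2)} $k=2$, $N=S^2\times S^2$, and $H$ is one of the two circles which rotate both factors with the same absolute speed.
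\end{description}
\end{theorem}

So $M$ must be locally $\mathrm{SU}(n+1)/\mathrm{SU}(n)$ or $\mathrm{SO}(n+2)/\mathrm{SO}(n)$. This contains Theorem 1.5 of \cite{XD}, which additionally leaves open
$$\mathrm{SU}(6)/\mathrm{SU}(3)\mathrm{SU}(3),\quad \mathrm{Sp}(3)/\mathrm{SU}(3),\quad \mathrm{Sp}(4)/\mathrm{SU}(4),\quad \mathrm{SO}(12)/\mathrm{SU}(6),$$
and allows finitely many exceptions over each base when $k=2$ or $3$. Our argument also repairs the case $\mathrm{E}_7/\mathrm{E}_6$; see the end of Subsection \ref{simple}. We do not decide the Stiefel manifolds.

The remaining theorem of \cite{XD} concerns Lie groups of rank two. M. Xu \cite{Xu} extended it to all ranks, and his version follows quickly from our proof of Theorem \ref{existence}.

\begin{theorem}\label{groups}
If the Lie algebra of $G$ is compact and non-Abelian, with center of dimension at most one, then $G$ carries a left invariant Finsler metric satisfying the (FP) Condition.
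\end{theorem}

Finally, we remark on the origins of Lemma \ref{key}. The idea of playing a parallel isotypic subbundle along a horizontal geodesic against positive curvature comes from B. Wilking's isotropy lemma \cite{Wi}. The Riemannian counterpart of our lemma is the obstruction by commuting eigenvectors, as used by B. Wilking and W. Ziller \cite{WZ}. Their treatment of product groups also compares kernels of isotropy summands, as we do in Subsection \ref{product}. Finsler geodesics perpendicular to orbits are studied with Wilking's Jacobi field methods in \cite{AEI}. None of these results is needed below.

Section 2 collects the standard facts we use. Sections 3 and 4 contain the constructions for Theorems \ref{existence} and \ref{groups}. Sections 5 and 6, which do not depend on them, prove Theorems \ref{criterion} and \ref{nonexistence}.

\section{Preliminaries}

\subsection{Geodesics and flag curvature}

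Finsler metrics are smooth off the zero section and strongly convex, but need not be reversible. We write $\langle\cdot,\cdot\rangle^F_y$ for the Hessian of $\frac12F^2$ at $y\neq0$, and refer to \cite{BCS} for the basic theory. If $F(y)=1$, then $\langle y,\cdot\rangle^F_y$ is the differential of the norm at $y$, so convexity gives
\begin{equation}\label{convex}
F(w)\geq\langle y,w\rangle^F_y\quad\mbox{for all }w.
\end{equation}

Let $c$ be a unit speed geodesic. The covariant derivative along $c$ with reference vector $\dot c$, denoted by a prime, is compatible with $\langle\cdot,\cdot\rangle^F_{\dot c}$ and is preserved by isometries. Jacobi fields satisfy $J''+R_{\dot c}J=0$. For a unit vector $w$ orthogonal to $\dot c$ in this inner product, $\langle R_{\dot c}w,w\rangle^F_{\dot c}$ is the flag curvature of $\dot c\wedge w$ with pole $\dot c$. A variation $c_s$ of $c|_{[0,\ell]}$ with fixed end points, whose variation field $U$ is orthogonal to $\dot c$, satisfies
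\begin{equation}\label{second}
\frac{d^2}{ds^2}\Big|_{s=0}\mathrm{Length}(c_s)=\int_0^\ell\left(\langle U',U'\rangle^F_{\dot c}-\langle R_{\dot c}U,U\rangle^F_{\dot c}\right)dt.
\end{equation}
By the first variation formula, $\langle\dot c,X\rangle^F_{\dot c}$ is constant along $c$ for every Killing field $X$. This is Noether's theorem.

\subsection{Killing navigation}

Let $V$ be a Killing field with $|V|<1$ on a Riemannian manifold. Translating each unit tangent sphere by $V$ gives the indicatrix of a Randers metric $F$ \cite{BRS}. The next lemma is a special case of a theorem of X. Mo and L. Huang \cite{MH}. For completeness we include a proof, which follows P. Foulon and V. S. Matveev \cite{FM} and uses A. Katok's description of the geodesics, recalled there.

\begin{lemma}\label{navigation}
For Riemannian orthonormal vectors $y,w\in T_xM$, the flag curvature of $(V+y)\wedge w$ with pole $V+y$ equals the sectional curvature of $y\wedge w$.
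\end{lemma}

\begin{proof}
The tangent space of the indicatrix at $V+y$ is $y^\perp$. Hence $\langle V+y,\cdot\rangle^F_{V+y}=\langle y,\cdot\rangle/(1+\langle y,V\rangle)$. Differentiating $F^2(V+y\cos s+w\sin s)=1$ twice at $s=0$, we get
\begin{equation}\label{tensor}
\langle w,w\rangle^F_{V+y}=\frac{|w|^2}{1+\langle y,V\rangle}.
\end{equation}
The dual norm of $F$ is $|p|+p(V)$. Since $V$ is Killing, the Hamiltonian flows of these two summands commute. So if $\phi_t$ is the flow of $V$ and $\gamma$ is a unit speed Riemannian geodesic, then $c(t)=\phi_t(\gamma(t))$ is a unit speed $F$-geodesic.

Vary $\dot\gamma(0)=y$ on the unit sphere in the direction $w$. This gives normal Jacobi fields $J$ along $\gamma$ and $\phi_{t*}J$ along $c$, both with initial value $0$ and initial derivative $w$. As $\phi_t$ preserves $F$ and $\langle\dot\gamma,V\rangle$ is constant, (\ref{tensor}) shows that their squared lengths have a constant ratio. By the Jacobi equation, each squared length is a constant multiple of $t^2-\frac13Kt^4+O(t^5)$, where $K$ is the respective curvature. So the two curvatures agree.
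\end{proof}

\subsection{Coset spaces}\label{cosets}

From now on $G$ is connected, which is no loss of generality, and $\langle\cdot,\cdot\rangle$ is a bi-invariant inner product on $\fg$. For a closed subgroup $H$, we identify $\fm=\fh^\perp$ with the tangent space of $G/H$ at $o=eH$. The vector field on $G/H$ generated by $X\in\fg$ is denoted by $X^*$. Roots are viewed as vectors in the Cartan subalgebra, and $\fg_{\pm\gamma}$ is the real root plane of $\pm\gamma$.

The inner product on $\fm$ defines the normal homogeneous Riemannian metric. Its sectional curvature on an orthonormal pair $y,w\in\fm$ is \cite[Chapter 3]{CE}
\begin{equation}\label{normal}
\tfrac14|[y,w]_\fm|^2+|[y,w]_\fh|^2.
\end{equation}

For the spaces (\ref{bundle}), write $\fg_i=\fk_i+\fp_i$ for the Cartan decompositions. The algebra $\fg_i$ is simple and generated by $\fp_i$, and $K_i$ acts irreducibly on $\fp_i$. The center of $\fk_i$ is spanned by a vector $v_i$ such that $\mathrm{ad}(v_i)$ is the complex structure of $\fp_i$ \cite[Chapter VIII]{He}. The group $H$ is normal of codimension one in $K=K_1\times\cdots\times K_k$, and
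\begin{equation}\label{mdec}
\fm=\R v+\fp_1+\cdots+\fp_k,\qquad v=c_1v_1+\cdots+c_kv_k.
\end{equation}
The assumption on $T^{k-1}$ says that every $c_i$ is nonzero.

\section{Non-negatively curved Randers metrics with the (FP) Condition}

Let $v\in\fm$ be an $\Ad(H)$-fixed vector with $|v|<1$. The flow $gH\mapsto g\exp(tv)H$ commutes with $G$ and preserves the normal homogeneous metric. Navigation with its generator gives a $G$-invariant Randers metric $F_v$, whose indicatrix at $o$ is the unit sphere centered at $v$. The following lemma sharpens the comparison of opposite poles in \cite[Lemmas 3.1 and 4.3]{XD}.

\begin{lemma}\label{twopoles}
The metric $F_v$ is non-negatively curved. In a plane $\bP\subset\fm$ with $[v,\bP]\neq0$, its flag curvature vanishes for at most two $F_v$-unit poles.
\end{lemma}

\begin{proof}
For any plane $\bP$, write $v=a+b$ with $a\in\bP$ and $b\perp\bP$. Put $r=\sqrt{1-|b|^2}$, and let $j$ be a rotation of $\bP$ by a right angle. The $F_v$-unit poles in $\bP$ are the vectors
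$$a+re=v+(re-b),\qquad e\in\bP,\ |e|=1.$$
The pair $re-b$, $je$ is orthonormal. By Lemma \ref{navigation} and (\ref{normal}), the flag curvature at this pole is non-negative, and it vanishes exactly when
$$[b,je]=r[e,je].$$
The left side is linear in $e$, and the right side is constant on the unit circle. Three points of a circle are never collinear, so three solutions would force both sides to vanish identically. Then $[b,\bP]=[\bP,\bP]=0$, and hence $[v,\bP]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Scale the vector $v$ in (\ref{mdec}) so that $0<|v|<1$. On $\fp_i$, the map $\mathrm{ad}(v)$ is $c_i$ times the complex structure. So its kernel in $\fm$ is the line $\R v$, and Lemma \ref{twopoles} applies to every plane.
\end{proof}

\section{Left invariant metrics with the (FP) Condition}

As in \cite{XD} and \cite{Xu}, we glue several norms $F_v$ on $\fg$. The covering argument of \cite{Xu} can be avoided by choosing disjoint cones each of which meets every plane.

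\medskip
\begin{proof}[Proof of Theorem \ref{groups}]
Let $e_1,\ldots,e_n$ be an orthonormal basis of $\fg$, with coordinates $x_i$. On the unit sphere, consider the odd function $f=\sum_ix_i^{2i-1}$. Its restriction to a great circle is a trigonometric polynomial of degree exactly $2j-1$, where $x_j$ is the last coordinate not identically zero on that circle. So its maximum on each great circle is positive. By compactness, there is an $\eta>0$ such that $f$ takes every value in $[-\eta,\eta]$ on every great circle.

Choose open intervals $I_1,\ldots,I_n\subset[-\eta,\eta]$ with disjoint closures, and a smooth curve $\sigma:\R\to\fg$ equal to $e_i$ on $I_i$. For $y\neq0$, set
$$F(y)=F_{\epsilon\sigma(f(y/|y|))}(y).$$
As $\epsilon\to0$, this function tends to $|y|$ in $C^2$ near the unit sphere. So for small $\epsilon>0$ it is a Minkowski norm, and defines a left invariant metric.

No plane $\bP$ is central, so $[e_i,\bP]\neq0$ for some $i$. The open cone $\{f(y/|y|)\in I_i\}$ contains infinitely many rays of $\bP$. On this cone $F=F_{\epsilon e_i}$, so the two left invariant metrics have the same flag curvatures for poles in it. Lemma \ref{twopoles} now provides a pole in $\bP$ with positive curvature.
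\end{proof}

\section{A variational obstruction to homogeneous positive flag curvature}

\subsection{The key lemma}

Let $L$ be any subgroup of $H$. It acts orthogonally on $\fm$, and we denote its fixed subspace by $\fm^L$. An {\it isotypic component} is the sum of all irreducible submodules of one equivalence class. Every linear map commuting with $L$ preserves each such component.

\begin{lemma}\label{key}
Let $E\neq0$ be a sum of nontrivial $L$-isotypic components of $\fm$ with $[\fm^L,E]\subset E$. Suppose that $[\xi,E]=0$ for some nonzero $\xi\in\fm^L$. Then no $G$-invariant Finsler metric $F$ on $G/H$ is positively curved.
\end{lemma}

\begin{proof}
The function $\langle\xi,\cdot\rangle$ attains its maximum on the indicatrix in $\fm$ at a unique point $u$, which is therefore fixed by $L$. Scale $\xi$ so that this maximum is $1$. Then $\langle u,\cdot\rangle^F_u=\langle\xi,\cdot\rangle$ on $\fm$. Let $c$ be the geodesic with $c(0)=o$ and $\dot c(0)=u$. It is defined for all $t\geq0$ by homogeneity, and $L$ fixes it pointwise. Noether's theorem gives
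\begin{equation}\label{noether}
\langle\dot c,X^*\rangle^F_{\dot c}=\langle\xi,X\rangle\quad\mbox{along }c,\mbox{ for all }X\in\fg.
\end{equation}

\medskip
(1) {\it Variations which do not shorten $c$.} The set
$$\fq=\{X\in\fg:\ [\xi,X]=0,\ \langle\xi,X\rangle=0\}$$
is a subalgebra, because $\langle\xi,[X,Y]\rangle=\langle[\xi,X],Y\rangle$. It contains $E$, because $E\perp\fm^L$. Let $q(t)$ be a smooth curve in the corresponding connected subgroup, and put $Y=q^{-1}\dot q\in\fq$. The curve $q(t)c(t)$ has velocity $q_*(\dot c+Y^*)$. By (\ref{convex}) and (\ref{noether}), its speed is
\begin{equation}\label{speed}
F(\dot c+Y^*)\geq\langle\dot c,\dot c+Y^*\rangle^F_{\dot c}=1+\langle\xi,Y\rangle=1.
\end{equation}

\medskip
(2) {\it A parallel field.} Let $z(t)$ be the unique lift of $c$ to $G$ with $z(0)=e$ and $z^{-1}\dot z\in\fm$. For $l\in L$, the curve $lz(t)l^{-1}$ is another such lift. So $z(t)$ commutes with $L$, and $z^{-1}\dot z\in\fm^L$. The assumption $[\fm^L,E]\subset E$ now gives $\Ad(z(t))E=E$.

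Let $W$ be a parallel unit field along $c$ with $W(0)\in E$. It is orthogonal to $\dot c$, since $\langle\xi,W(0)\rangle=0$. Parallel transport from $o$ to $c(t)$, followed by $z(t)_*^{-1}$, is an endomorphism of $\fm$ commuting with $L$, so it preserves $E$. Hence
$$X(t)=\Ad(z(t))\big(z(t)_*^{-1}W(t)\big)$$
is a smooth curve in $E\subset\fq$, and the value of $X(t)^*$ at $c(t)$ is $W(t)$.

\medskip
(3) {\it The second variation.} Assume that $F$ is positively curved. By homogeneity, its flag curvature has a lower bound $\kappa>0$. The variation
$$c_s(t)=\exp\big(s\sin(\pi t/\ell)X(t)\big)\,c(t),\qquad0\leq t\leq\ell,$$
has fixed end points and variation field $\sin(\pi t/\ell)W$. By (\ref{speed}), its length is smallest at $s=0$. So (\ref{second}) gives
$$0\leq\int_0^\ell\Big(\frac{\pi^2}{\ell^2}\cos^2\frac{\pi t}{\ell}-\kappa\sin^2\frac{\pi t}{\ell}\Big)dt=\frac\ell2\Big(\frac{\pi^2}{\ell^2}-\kappa\Big),$$
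which is false for $\ell>\pi/\sqrt\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

The $\fh$-component of a vector in $\ft$ commutes with the maximal Abelian subalgebra $\ft\cap\fh$ of $\fh$, and so belongs to it. Thus $\ft=\ft\cap\fh+\ft\cap\fm$. As in \cite{XD}, consider the group $L=\exp(\ft\cap\fh\cap\alpha^\perp)$. The orthogonal complement of its Lie algebra in $\ft$ is $\R\alpha+\ft\cap\fm$. So (2) says that $\fg^L=\ft+\fg_{\pm\alpha}$, and (3) then says that $\fg_{\pm\beta}$ is a nontrivial $L$-isotypic component of $\fg$.

We check that both root planes lie in $\fm$. The orthogonal projection to $\fh$ commutes with $L$ and preserves $\ft$, so it preserves $\fg_{\pm\gamma}$ for $\gamma=\alpha,\beta$. Suppose that $0\neq X\in\fg_{\pm\gamma}\cap\fh$. Then $[\ft\cap\fh,X]\neq0$ by maximality, so $\fg_{\pm\gamma}=\R X+[\ft\cap\fh,X]$ lies in $\fh$. So does $\R\gamma=[\fg_{\pm\gamma},\fg_{\pm\gamma}]$. This makes $\gamma$ a root of $\fh$, contrary to (1).

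By (3), $\beta\pm\alpha$ are not roots, so $[\fg_{\pm\alpha},\fg_{\pm\beta}]=0$. Lemma \ref{key} therefore applies to $E=\fg_{\pm\beta}$ and any nonzero $\xi\in\fg_{\pm\alpha}$. This proves the theorem.

\section{Proof of Theorem \ref{nonexistence}}

We keep the notation of Subsection \ref{cosets}, and apply Lemma \ref{key} once for $k=1$ and once for $k\geq2$.

\subsection{The case $k=1$}\label{simple}

Fix a Cartan subalgebra $\ft$ of $\fg$ in $\fk$, so that $\ft\cap\fm=\R v$. Normalize the long roots to have squared length $2$. Scale $v$ so that $\langle\gamma,v\rangle=\pm1$ for the root planes in $\fm$; for those in $\fh$ we have $\langle\gamma,v\rangle=0$.

Assume that $N$ is neither a projective space nor a quadric. We need two facts from the classification of Hermitian symmetric spaces \cite{He}: that $|v|^2>1$, and that there are orthogonal long roots $\alpha,\beta$ with $\langle\alpha,v\rangle=\langle\beta,v\rangle=1$. The table shows both, in the usual orthonormal coordinates for the root systems (those for $\mathfrak{e}_6$ and $\mathfrak{e}_7$ are as in \cite[Subsection 6.1]{XD}).

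\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\hline
$\fg$ & $v$ & $\alpha,\ \beta$ & $|v|^2$\\
\hline
$\mathfrak{su}(p+q)$ & $\sum_{i\leq p}e_i-\frac{p}{p+q}\sum_ie_i$ & $e_1-e_{p+1},\ e_2-e_{p+2}$ & $\frac{pq}{p+q}$\\
$\mathfrak{sp}(n)$ & $\frac1{\sqrt2}\sum_ie_i$ & $\sqrt2e_1,\ \sqrt2e_2$ & $\frac n2$\\
$\mathfrak{so}(2n)$ & $\frac12\sum_ie_i$ & $e_1+e_2,\ e_3+e_4$ & $\frac n4$\\
$\mathfrak{e}_6$ & $\frac2{\sqrt3}e_6$ & $\frac12(\sqrt3e_6-e_1\pm(e_2+\cdots+e_5))$ & $\frac43$\\
$\mathfrak{e}_7$ & $e_6+\frac1{\sqrt2}e_7$ & $e_6\pm e_5$ & $\frac32$\\
\hline
\end{tabular}
\end{center}

The ranges in the first three rows are $p\geq3$ and $q\geq2$; $n\geq3$; and $n\geq5$. The omitted values give projective spaces or quadrics. The vector $w=v-\frac12(\alpha+\beta)$ is orthogonal to $\alpha$ and $\beta$, and $|w|^2=|v|^2-1>0$.

\begin{lemma}\label{roots}
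Every root in $\Z\alpha+\Z\beta+\R v$ is one of $\pm\alpha$, $\pm\beta$, $\pm2w$.
\end{lemma}

\begin{proof}
Let $\gamma=m\alpha+n\beta+sv$ be a root with $m,n\in\Z$. The numbers $\langle\gamma,\alpha\rangle=2m+s$ and $\langle\gamma,v\rangle=m+n+s+s|w|^2$ are integers, hence so are $s$ and $s|w|^2$. Thus the last term in
$$2\geq|\gamma|^2=\tfrac12(2m+s)^2+\tfrac12(2n+s)^2+s^2|w|^2$$
is at least $|s|$. If $s=0$, then $\gamma$ is $\pm\alpha$ or $\pm\beta$. If $|s|=2$, then $\gamma=\pm2w$. If $|s|=1$, then $\gamma=\pm\frac12\alpha\pm\frac12\beta\pm w$. In this last case, reflections in $\alpha$ and $\beta$ and a change of sign show that $v$ is a root. This is impossible, as $\langle v,v\rangle>1$.
\end{proof}

Let $L$ be the kernel of the character $\alpha$ on the maximal torus $\exp(\ft\cap\fh)$ of $H$. The characters of this torus which are trivial on $L$ are the integer multiples of $\alpha$. So restricting roots to $L$ amounts to reducing them modulo $\Z\alpha+\R v$. Since $\alpha,\beta,v$ are linearly independent, $\fg_{\pm\beta}$ is an irreducible $L$-module. Also $2w=2v-\alpha-\beta$ is congruent to $-\beta$, and $\langle2w,v\rangle\neq0$. By Lemma \ref{roots}, $\fm^L=\R v+\fg_{\pm\alpha}$, and
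$$E=\fg_{\pm\beta}+\fg_{\pm2w}$$
is an isotypic component of $\fm$, where the second summand is omitted if $2w$ is not a root. The vectors $\alpha\pm\beta$ and $\alpha\pm2w$ are too long to be roots, so $[\fg_{\pm\alpha},E]=0$. Clearly $[v,E]\subset E$. Lemma \ref{key}, with $\xi\in\fg_{\pm\alpha}$, now excludes positive curvature. This proves Theorem \ref{nonexistence} for $k=1$.

We remark that the second summand of $E$ does occur for $\mathrm{E}_7/\mathrm{E}_6$, where $2w=\sqrt2e_7$. For the same reason, the pair $\alpha=e_5+e_6$, $\beta=e_5-e_6$ used for this space in \cite{XD} violates (3) of Theorem \ref{criterion}: the vector $\beta-\alpha+2v=\sqrt2e_7$ is a root. Lemma \ref{key} is unaffected, since it does not require $E$ to be irreducible.

\subsection{The case $k\geq2$}\label{product}

Assume that $M$ has a positively curved $G$-invariant metric. Fix $i$, and let $L_i$ be the kernel of the action of $H$ on $\fp_i$. It is normal in $K$, and $K$ acts irreducibly on each $\fp_j$. So $L_i$ either acts trivially on $\fp_j$ or fixes no nonzero vector in it. Let $E$ be the sum of the $\fp_j$ of the second kind. By (\ref{mdec}), $\fm^{L_i}$ is the sum of $\R v$ and the remaining $\fp_j$, and $E$ is the sum of all nontrivial isotypic components. We have $[\fm^{L_i},E]\subset E$ and $[\fp_i,E]=0$, so Lemma \ref{key} forces $E=0$.

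Hence $L_1=\cdots=L_k$. This group acts trivially on all the $\fp_j$, which generate the semisimple algebra $\fg$, so its Lie algebra is zero. But for each $i$, that Lie algebra contains $\fh\cap\sum_{j\neq i}\fk_j$, which has codimension at most one in $\sum_{j\neq i}\fk_j$. Therefore $k=2$ and $\dim\fk_1=\dim\fk_2=1$, that is, $N=S^2\times S^2$. The circle $H$ acts on $\fp_1$ and $\fp_2$ by characters $z^{a_1}$ and $z^{a_2}$, and $L_1=L_2$ means $|a_1|=|a_2|$. This completes the proof of Theorem \ref{nonexistence}.

\end{document}
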